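\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{obs}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The 3D Grad-Rubin problem in field line coordinates]{The three dimensional Grad-Rubin boundary value problem in field line coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso-Or\'an, S\'anchez-Sim\'on del Pino and Vel\'azquez on the well-posedness of the three dimensional magneto-hydrostatic equations with Grad-Rubin boundary conditions. In coordinates that follow the field lines, the problem is a small perturbation of one system with constant coefficients, and a single contraction in $C^{1,\alpha}$ solves it. The $C^{2,\alpha}$ regularity follows from translation invariance. The only estimates quoted from the literature are the Schauder estimate for the Dirichlet Laplacian and the H\"older boundedness of the Riesz transforms. Uniqueness is obtained in a larger class than before.
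\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and prior results}

A perfectly conducting plasma at rest is in equilibrium when the Lorentz force balances the pressure gradient. Its magnetic field $B$, current density $j$ and pressure $p$ then obey the magneto-hydrostatic (MHS) equations
\begin{equation}\label{mhs}
j\times B=\nabla p,\qquad j=\curl B,\qquad \dive B=0.
\end{equation}
These are also the steady incompressible Euler equations, with velocity $B$ and Bernoulli function $-p$.

Grad and Rubin \cite{GR} proposed several boundary value problems for \eqref{mhs}. In the one studied here, the normal component of $B$ is given on the whole boundary, and the tangential component is given where the field enters the domain. The difficulty is that these data do not directly provide the pressure, or the tangential current, at the entrance.

Early constructions concern other boundary conditions. Lortz \cite{Lo} obtained symmetric toroidal equilibria. Alber \cite{Al} prescribed the pressure and the normal current at the entrance, and alternated between a transport equation for $j$ and a div-curl system for $B$. Flows through a periodic slab were constructed by means of two stream functions in \cite{BW,BS}.

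The problem with prescribed tangential field was solved in a two dimensional periodic strip by Alonso-Or\'an and Vel\'azquez \cite{AV}, and in a three dimensional periodic slab by Alonso-Or\'an, S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{ASV}. Both papers supplement Alber's scheme with an integral equation for the incoming current, whose kernel depends on the unknown field. This equation is treated with singular integral estimates in \cite{AV}, and with pseudo-differential operators of limited regularity in \cite{ASV}. The latter method was extended to curved domains in \cite{SV1}. The recent preprint \cite{SV2} concerns a dipolar field in an exterior domain; its text was not available to us, and the comparisons below do not cover it.

The purpose of this article is to prove the main theorem of \cite{ASV} without that integral equation.

\subsection{Notation}

\subsubsection*{Geometrical setting}
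Let $\T^2=(\R/2\pi\Z)^2$ and $\Omega=\T^2\times[0,L]$, with points $(x,z)$ and faces $\partial\Omega_-=\{z=0\}$, $\partial\Omega_+=\{z=L\}$. On both faces we use the normal $n=e_3=(0,0,1)$. The restrictions of $f:\partial\Omega\to\R$ to the faces are $f_\pm:\T^2\to\R$. Functions on $\T^2$ are also regarded as functions on $\Omega$ that do not depend on $z$.

Vectors are split as $v=(v',v_3)$, and the Jacobian matrix is $(Dv)_{k\ell}=\partial_\ell v_k$. The operators $\nabla'$, $D'$, $\dive'$, $\Delta'$ act in $x$ only. We also set $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl' v'=\partial_1v_2-\partial_2v_1$.

\subsubsection*{Functional spaces and constants}
Fix $\alpha\in(0,1)$. We write $\norm{\cdot}_\alpha$ for the norm of $C^\alpha$, up to the boundary, and $\norm{v}_{m,\alpha}=\sum_{|\beta|\le m}\norm{\partial^\beta v}_\alpha$. Fourier coefficients in $x$ are denoted by $\widehat v(\xi)$ or $\widehat v(\xi,z)$, with $\xi\in\Z^2$. All constants depend only on $\alpha$ and $L$.

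\subsection{The main result: novelties and strategy of the proof}

The boundary value problem is
\begin{equation}\label{bvp}
\left\{
\begin{array}{ll}
(\curl B)\times B=\nabla p,\quad \dive B=0 &\text{in }\Omega,\\
B_3=1+f&\text{on }\partial\Omega,\\
B'=g&\text{on }\partial\Omega_-.
\end{array}\right.
\end{equation}

\begin{teor}\label{main}
Let $\alpha\in(0,1)$ and $L>0$. There are constants $M,\rho>0$ and $C_0\geq1$, with $C_0M\le\rho$, for which the following holds. Let $f\in C^{2,\alpha}(\partial\Omega)$ and $g\in C^{2,\alpha}(\partial\Omega_-;\R^2)$ satisfy
\[
\varepsilon:=\norm{f}_{2,\alpha}+\norm{g}_{2,\alpha}\le M
\]
and
\begin{equation}\label{flux}
\int_{\T^2}f_-\,dx=\int_{\T^2}f_+\,dx .
\end{equation}
Then \eqref{bvp} has a solution $(B,p)\in C^{2,\alpha}(\Omega)\times C^{2,\alpha}(\Omega)$, and
\begin{equation}\label{mainbound}
\norm{B-e_3}_{2,\alpha}+\norm{\nabla p}_{1,\alpha}\le C_0\,\varepsilon .
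\end{equation}
Up to an additive constant in $p$, it is the only solution in $C^{1,\alpha}(\Omega)\times C^1(\Omega)$ with $\norm{B-e_3}_{1,\alpha}\le\rho$. In particular, no other solution satisfies $\norm{B-e_3}_{2,\alpha}\le M$.
\end{teor}

\begin{obs}
This is \cite[Theorem 1.1]{ASV}, with the uniqueness class enlarged from a $C^{2,\alpha}$ ball to a $C^{1,\alpha}$ ball. The statement there uses the letter $M$ for the size of both the data and the solution, while the proof in \cite[Section 6]{ASV} takes the data smaller by a fixed factor. Such a factor is needed in general, because $\norm{\partial_zB_3}_\infty\ge L^{-1}\norm{f_+-f_-}_\infty$.
\end{obs}

\subsubsection*{Novelties and strategy of the proof}
In Alber's scheme, the incoming current is composed with the inverse of the flow of $B$. Composition with a map close to the identity is not close to the identity as an operator on a H\"older space. For this reason, the smallness needed in \cite{AV,ASV} has to be extracted from kernel or symbol estimates.

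We label each field line by its entry point and take as unknowns
\[
u=B\circ\Phi-e_3,\qquad P=p\circ\Phi,
\]
where $z\mapsto\Phi(x,z)$ is the field line through $(x,0)$. Then $\Phi$ is an explicit integral of $u$, and $P$ depends only on $x$. The equations become
\[
(\curl u-K)\times e_3=\nabla P,\qquad \dive u=h,
\]
where $K$ and $h$ are sums of products of two small factors, and $K$ is divergence free. The linear part can be inverted with a gain of one derivative. The only composition left is $f_+\circ\Phi$, and it is Lipschitz in $C^{1,\alpha}$ because $f_+$ has a derivative to spare. One contraction therefore solves the problem. Applying its Lipschitz bound to translates of the data recovers the second derivatives.

Besides the integral equation and its symbol calculus, this removes several other steps of \cite{ASV}. We solve no transport equation for $j$, so we need neither difference estimates for it nor the propagation of $\dive j=0$. Since $P$ is a periodic unknown from the start, no fluxes have to be tuned to make the pressure single valued.

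The ingredients have classical sources. Pulling the vorticity back by the flow is Cauchy's formulation of the Euler equations, see \cite{FV}. Its combination with the algebra property of $C^\alpha$ is used for the time dependent problem in \cite{FZ,BF}. That Lagrangian variables avoid a loss of derivatives, and that regularity can be recovered from invariance, are ideas of Ebin and Marsden \cite{EM}; we use the second in the form of Nirenberg's difference quotients \cite{Ni}. The term of $K$ that contains $P$ comes from the cross product of the gradients of pressure and travel time, as in \cite{Lo}. The multiplier in \eqref{multiplier} below is, up to a factor $|\xi|^2$, the one found in the linearized analysis of \cite{AV,ASV}. What is new here is the use of these coordinates for the Grad-Rubin problem, together with Proposition \ref{linear}, which allows sources and so absorbs the whole nonlinearity. No result of \cite{AV,ASV,SV1} is used.

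\subsection{Plan of the paper}
Section \ref{sec:prelim} states the two classical estimates and two calculus lemmas. Section \ref{sec:linear} solves the linear problem, and Section \ref{sec:nonlinear} rewrites \eqref{bvp} as a perturbation of it. Section \ref{sec:fixed} contains the contraction and the proof of Theorem \ref{main}.

\section{Preliminaries: classical estimates and auxiliary results}\label{sec:prelim}

\subsection{H\"older estimates for the Laplacian and the Riesz transforms}

\begin{prop}[{\cite[Section 8.11]{GT}}]\label{schauder}
Let $G\in C^\alpha(\Omega;\R^3)$ and $\varphi\in C^{1,\alpha}(\partial\Omega)$. There is exactly one $v\in C(\Omega)$ such that $\Delta v=\dive G$ in the sense of distributions in the interior and $v=\varphi$ on $\partial\Omega$. It satisfies
\[
\norm{v}_{1,\alpha}\le C\big(\norm{G}_\alpha+\norm{\varphi}_{1,\alpha}\big).
\]
\end{prop}

The interior and boundary estimates of \cite{GT} are local, so they apply to the $H^1$ solution on the periodic slab. Uniqueness among continuous functions follows from Weyl's lemma and the maximum principle.

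\begin{prop}[\cite{CZ}]\label{riesz}
The Riesz transforms, that is, the Fourier multipliers equal to $i\xi_k/|\xi|$ for $\xi\ne0$ and to $0$ for $\xi=0$ $(k=1,2)$, are bounded on $C^\alpha(\T^2)$.
\end{prop}

\subsection{Changes of variables and field lines}

We use freely that $C^\alpha(\Omega)$ and $C^{1,\alpha}(\Omega)$ are Banach algebras, and that $v\mapsto\int_0^zv(x,s)\,ds$ is bounded on both. To a function $Y:\Omega\to\R^2$ we associate the map
\begin{equation}\label{Phi}
\Phi(x,z)=(x+Y(x,z),z).
\end{equation}

\begin{lema}\label{composition}
There is $\delta_0>0$ such that, if $\norm{Y}_{1,\alpha},\norm{\widetilde Y}_{1,\alpha}\le\delta_0$, then $|D'Y|\le\frac12$, the map $\Phi$ is a diffeomorphism of $\Omega$, $\norm{(D\Phi)^{-1}}_\alpha\le C$, and
\begin{align}
\norm{v\circ\Phi}_{1,\alpha}+\norm{v\circ\Phi^{-1}}_{1,\alpha}&\le C\norm{v}_{1,\alpha},\label{comp1}\\
\norm{v\circ\Phi-v\circ\widetilde\Phi}_{1,\alpha}&\le C\norm{v}_{2,\alpha}\norm{Y-\widetilde Y}_{1,\alpha}.\label{comp2}
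\end{align}
\end{lema}

\begin{proof}
For small $\delta_0$ we have $|D'Y|\le\frac12$, and a Neumann series bounds $(D\Phi)^{-1}$ in $C^\alpha$. For each $z$, the contraction principle shows that $x\mapsto x+Y(x,z)$ is a bijection of $\R^2$. It commutes with translations by $2\pi\Z^2$, so it is a bijection of $\T^2$. Hence $\Phi$ is a diffeomorphism, and $\Phi^{\pm1}$ are uniformly Lipschitz. Composition with such maps is bounded on $C^\alpha$, so the chain rule gives \eqref{comp1}. Finally, \eqref{comp2} follows from \eqref{comp1} and
\[
v\circ\Phi-v\circ\widetilde\Phi=(Y-\widetilde Y)\cdot\int_0^1(\nabla'v)\circ\Phi_t\,dt,
\]
where $\Phi_t$ is associated with $tY+(1-t)\widetilde Y$.
\end{proof}

The next lemma is needed only for uniqueness.

\begin{lema}\label{lines}
If $\delta=\norm{B-e_3}_{1,\alpha}$ is small enough, the problem
\[
\partial_zY=(B'/B_3)\circ\Phi,\qquad Y(\cdot,0)=0,
\]
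has a solution on $\Omega$, and $\norm{Y}_{1,\alpha}\le C\delta$.
\end{lema}

\begin{proof}
The field $v=B'/B_3$ is periodic and $\norm{v}_{1,\alpha}\le C\delta$. The ODE therefore has a unique solution $Y$, which is periodic in $x$ and of class $C^1$. The matrix $A=D'Y$ solves
\[
\partial_zA=Q(I+A),\qquad A(\cdot,0)=0,\qquad Q=(D'v)\circ\Phi .
\]
By Gr\"onwall's inequality, $|Y|+|DY|+|\partial_zA|\le C\delta$. Thus $\Phi$ is uniformly Lipschitz, and $\norm{Q}_\alpha+\norm{\partial_zY}_\alpha\le C\delta$. A second application of Gr\"onwall's inequality gives $|A(x,z)-A(\tilde x,z)|\le C\delta|x-\tilde x|^\alpha$.
\end{proof}

\section{The linearized problem}\label{sec:linear}

We look for the unknowns in the Banach space
\[
\X=\Big\{w=(u,P)\in C^{1,\alpha}(\Omega;\R^3)\times C^{1,\alpha}(\T^2):\ \int_{\T^2}P=0\Big\},\qquad \norm{w}=\norm{u}_{1,\alpha}+\norm{P}_{1,\alpha}.
\]
A free constant $\lambda$ in the divergence equation spares us a compatibility condition.

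\begin{prop}\label{linear}
Let $K\in C^\alpha(\Omega;\R^3)$ be divergence free in the sense of distributions. Let $h\in C^\alpha(\Omega)$, $a\in C^{1,\alpha}(\T^2;\R^3)$ and $b\in C^{1,\alpha}(\T^2)$. There are unique $w=(u,P)\in\X$ and $\lambda\in\R$ such that
\begin{equation}\label{lin}
(\curl u-K)\times e_3=\nabla P,\qquad \dive u=h+\lambda,\qquad u(\cdot,0)=a,\qquad u_3(\cdot,L)=b .
\end{equation}
The solution $w=\mathcal S(K,h,a,b)$ is linear in the data, and
\[
\norm{w}\le CN,\qquad N=\norm{K}_\alpha+\norm{h}_\alpha+\norm{a}_{1,\alpha}+\norm{b}_{1,\alpha}.
\]
\end{prop}

\begin{proof}
Subtracting $a+\frac zL(b-a_3)e_3$ from $u$ changes $K$ by a curl and $h$ by a divergence, both bounded by $CN$ in $C^\alpha$. So we may assume that $a=0$ and $b=0$. The divergence theorem then forces $-\lambda$ to be the average of $h$. Replacing $h$ by $h+\lambda$, we may also assume that $\int_\Omega h=0$ and $\lambda=0$.

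\smallskip
\noindent\emph{Step 1: reduction to a scalar problem.}
Put $F=(K_2,-K_1)$. We have $(\curl u)\times e_3=\partial_zu-\nabla u_3$ and $K\times e_3=(F,0)$. Hence the first equation in \eqref{lin}, together with $u'(\cdot,0)=0$, is equivalent to
\begin{equation}\label{uprime}
u'(x,z)=\int_0^z\big(\nabla'(u_3+P)+F\big)(x,s)\,ds .
\end{equation}
Given $u_3,P\in C^{1,\alpha}$, define $u'\in C^\alpha$ by \eqref{uprime}, and consider the distribution $E=\dive u-h$. Its Fourier coefficients in $x$ are continuous functions of $z\in[0,L]$. At $z=0$ they coincide with those of $\partial_zu_3-h$, and
\[
\partial_zE=\Delta(u_3+P)+\dive'F-\partial_zh .
\]
The remaining conditions in \eqref{lin} are therefore equivalent to
\begin{equation}\label{scalar}
\Delta(u_3+P)=\partial_zh-\dive'F,\qquad u_3=0\ \text{ on }\partial\Omega,\qquad \partial_zu_3=h\ \text{ on }\partial\Omega_- .
\end{equation}

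\smallskip
\noindent\emph{Step 2: solution of the scalar problem.}
By Proposition \ref{schauder}, the solution of
\[
\Delta\psi=\partial_zh-\dive'F,\qquad \psi=0\ \text{ on }\partial\Omega,
\]
satisfies $\norm{\psi}_{1,\alpha}\le CN$. The first two conditions in \eqref{scalar} say that $u_3=\psi+H-P$, where $H$ is the harmonic function equal to $P$ on both faces. Since
\[
\widehat H(\xi,z)=\frac{\cosh(|\xi|(z-L/2))}{\cosh(|\xi|L/2)}\,\widehat P(\xi),
\]
the third condition reads
\begin{equation}\label{multiplier}
|\xi|\tanh(|\xi|L/2)\,\widehat P(\xi)=\widehat q(\xi),\qquad q=(\partial_z\psi-h)(\cdot,0)\in C^\alpha(\T^2).
\end{equation}
The equation for $\psi$ shows that $\int_{\T^2}(\partial_z\psi-h)\,dx$ does not depend on $z$. Its integral over $[0,L]$ equals $-\int_\Omega h=0$, so $\widehat q(0)=0$. Thus \eqref{multiplier} has exactly one solution $P$ of zero mean, and
\[
\widehat{\partial_kP}(\xi)=\frac{i\xi_k}{|\xi|}\coth(|\xi|L/2)\,\widehat q(\xi),\qquad \xi\ne0,\quad k=1,2 .
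\]
The multiplier $\coth(|\xi|L/2)-1$ is summable over $\xi\neq0$, so it acts by convolution with a bounded function. Proposition \ref{riesz} now gives $\norm{P}_{1,\alpha}\le CN$. Applying Proposition \ref{schauder} to $H$, we get $\norm{u_3}_{1,\alpha}\le CN$.

This determines $P$, $u_3$ and $u'$ uniquely. It remains to bound $u'$ in $C^{1,\alpha}$.

\smallskip
\noindent\emph{Step 3: regularity of $u'$.}
Formula \eqref{uprime} gives $\norm{u'}_\alpha+\norm{\partial_zu'}_\alpha\le CN$. Because $K$ is divergence free, $\curl'F=-\dive'K'=\partial_zK_3$. From \eqref{uprime} and $E=0$ we deduce that, for every $z\in[0,L]$, in the sense of distributions on $\T^2$,
\[
\curl'u'=c:=K_3-K_3(\cdot,0),\qquad \dive'u'=d:=h-\partial_zu_3 .
\]
Here $\norm{c}_\alpha+\norm{d}_\alpha\le CN$, and $\Delta'u'=\nabla'd+\nabla^\perp c$. In particular, $D'u'(\cdot,L)$ is a combination of double Riesz transforms of $c(\cdot,L)$ and $d(\cdot,L)$. Hence $\norm{u'(\cdot,L)}_{1,\alpha}\le CN$, while $u'(\cdot,0)=0$. Finally,
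\[
\Delta u'=\nabla'd+\nabla^\perp c+\partial_z(\partial_zu')\quad\text{in }\Omega,
\]
and each component of the right hand side is the divergence of a field bounded by $CN$ in $C^\alpha$. Proposition \ref{schauder} yields $\norm{u'}_{1,\alpha}\le CN$.
\end{proof}

\section{The non-linear setting: the equations along the field lines}\label{sec:nonlinear}

For $w=(u,P)\in\X$ with $\norm{w}\le R_0$, define
\begin{equation}\label{Ysigma}
Y=\int_0^z\frac{u'}{1+u_3}\,ds,\qquad \sigma=\int_0^z\frac{u_3}{1+u_3}\,ds,
\end{equation}
and let $\Phi=\Phi[w]$ be given by \eqref{Phi}. We fix $R_0$ so small that $|u_3|\le\frac12$, that $u\mapsto u/(1+u_3)$ is Lipschitz in $C^{1,\alpha}$ on this ball, and that $\norm{Y}_{1,\alpha}\le\delta_0$. Thus Lemma \ref{composition} applies, and for two elements $w,\widetilde w$ of the ball,
\begin{equation}\label{YLip}
\norm{Y-\widetilde Y}_{1,\alpha}+\norm{\sigma-\widetilde\sigma}_{1,\alpha}\le C\norm{w-\widetilde w}.
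\end{equation}
The field and the pressure represented by $w$ are the $C^{1,\alpha}$ functions
\begin{equation}\label{Bp}
B=e_3+u\circ\Phi^{-1},\qquad p=P\circ\Phi^{-1}.
\end{equation}
The non-linear terms will be
\begin{align*}
K[w]&=\nabla Y_1\times\nabla u_1+\nabla Y_2\times\nabla u_2-\nabla\sigma\times\nabla P,\\
h[w]&=\tr\big(Du\,(I-(D\Phi)^{-1})\big).
\end{align*}
The cross product of two gradients is divergence free for smooth functions. By approximation, the same holds for $C^1$ functions in the sense of distributions. Hence $\dive K[w]=0$.

\subsection{The equivalent system}

\begin{prop}\label{equivalence}
Assume \eqref{flux}, and let $\norm{w}\le R_0$. The pair \eqref{Bp} solves \eqref{bvp} if and only if, for some $\lambda\in\R$,
\begin{equation}\label{lag}
\left\{
\begin{array}{l}
(\curl u-K[w])\times e_3=\nabla P,\qquad \dive u=h[w]+\lambda,\\[2pt]
u(\cdot,0)=(g,f_-),\qquad u_3(\cdot,L)=(f_+\circ\Phi)(\cdot,L).
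\end{array}\right.
\end{equation}
\end{prop}

\begin{proof}
The chain rule gives $(DB\circ\Phi)\,D\Phi=Du$. Multiplying by $(D\Phi)^{-1}$ and taking traces, we find
\begin{equation}\label{id1}
(\dive B)\circ\Phi=\dive u-h[w].
\end{equation}
By \eqref{Ysigma}, $B\circ\Phi=(1+u_3)\,D\Phi\,e_3$. We use the identities $(\curl B)\times B=(DB-DB^T)B$ and $(v\times\tilde v)\times e_3=v_3\tilde v-\tilde v_3v$ to compute
\begin{align*}
\frac{D\Phi^T\big[((\curl B)\times B)\circ\Phi\big]}{1+u_3}
&=(D\Phi^TDu-Du^TD\Phi)\,e_3
=\sum_{k=1}^3\big(\partial_zu_k\nabla\Phi_k-\partial_z\Phi_k\nabla u_k\big)\\
&=\Big(\sum_{k=1}^3\nabla u_k\times\nabla\Phi_k\Big)\times e_3
=\Big(\curl u-\sum_{k=1}^2\nabla Y_k\times\nabla u_k\Big)\times e_3 .
\end{align*}
Since $(1+u_3)^{-1}=1-\partial_z\sigma$ and $\partial_zP=0$, we also have
\[
\frac{D\Phi^T\big[(\nabla p)\circ\Phi\big]}{1+u_3}=(1-\partial_z\sigma)\nabla P=\nabla P-(\nabla\sigma\times\nabla P)\times e_3 .
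\]
Subtracting, we obtain
\begin{equation}\label{id2}
\frac{D\Phi^T\big[((\curl B)\times B-\nabla p)\circ\Phi\big]}{1+u_3}=(\curl u-K[w])\times e_3-\nabla P .
\end{equation}
The map $\Phi$ is the identity on $\partial\Omega_-$ and sends $\partial\Omega_+$ onto itself, so the boundary conditions in \eqref{bvp} and \eqref{lag} are equivalent. By \eqref{id1} and \eqref{id2}, system \eqref{lag} is therefore \eqref{bvp} with $\dive B=0$ replaced by $\dive B=\lambda$. For a solution of that problem,
\[
\lambda|\Omega|=\int_\Omega\dive B=\int_{\T^2}(f_+-f_-)\,dx=0 .\qedhere
\]
\end{proof}

\subsection{H\"older estimates for the non-linear terms}

\begin{lema}\label{quadratic}
If $\norm{w},\norm{\widetilde w}\le R\le R_0$, then
\begin{align}
\norm{K[w]-K[\widetilde w]}_\alpha+\norm{h[w]-h[\widetilde w]}_\alpha&\le CR\,\norm{w-\widetilde w},\label{q1}\\
\norm{f_+\circ\Phi[w]-\widetilde f_+\circ\Phi[\widetilde w]}_{1,\alpha}&\le C\norm{f}_{2,\alpha}\norm{w-\widetilde w}+C\norm{f-\widetilde f}_{1,\alpha}.\label{q2}
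\end{align}
\end{lema}

\begin{proof}
Each of $Du$, $\nabla P$, $DY$, $\nabla\sigma$ and $I-(D\Phi)^{-1}$ is a Lipschitz function of $w$ with values in $C^\alpha$, and vanishes at $w=0$. This follows from \eqref{YLip} and
\[
(D\Phi)^{-1}-(D\widetilde\Phi)^{-1}=(D\Phi)^{-1}(D\widetilde\Phi-D\Phi)(D\widetilde\Phi)^{-1}.
\]
Every term of $K$ and $h$ is a product of two such factors, which proves \eqref{q1}. For \eqref{q2}, add and subtract $f_+\circ\Phi[\widetilde w]$, and use \eqref{comp1}, \eqref{comp2} and \eqref{YLip}.
\end{proof}

\section{The fixed point argument and proof of Theorem \ref{main}}\label{sec:fixed}

\subsection{The fixed point}

For $\norm{w}\le R_0$ we set
\[
\Gamma_{f,g}(w)=\mathcal S\Big(K[w],\ h[w],\ (g,f_-),\ (f_+\circ\Phi[w])(\cdot,L)\Big).
\]
By Proposition \ref{linear}, $w$ solves \eqref{lag} for some $\lambda$ exactly when $\Gamma_{f,g}(w)=w$.

\begin{prop}\label{fixed}
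There are $R\in(0,R_0]$ and $M_0>0$ such that, if $\varepsilon=\norm{f}_{2,\alpha}+\norm{g}_{2,\alpha}\le M_0$, then $\Gamma_{f,g}$ has exactly one fixed point $w=(u,P)$ with $\norm{w}\le R$. Its horizontal derivatives belong to $C^{1,\alpha}$, and
\begin{equation}\label{tangential}
\norm{w}+\norm{D'u}_{1,\alpha}+\norm{\nabla'P}_{1,\alpha}\le C\varepsilon .
\end{equation}
\end{prop}

\begin{proof}
Consider two sets of data, and put $\eta=\norm{f-\widetilde f}_{1,\alpha}+\norm{g-\widetilde g}_{1,\alpha}$. Proposition \ref{linear} and Lemma \ref{quadratic} provide $C_1\ge1$ such that, whenever $\norm{w},\norm{\widetilde w}\le R\le R_0$,
\[
\norm{\Gamma_{f,g}(w)-\Gamma_{\widetilde f,\widetilde g}(\widetilde w)}\le C_1(R+\varepsilon)\norm{w-\widetilde w}+C_1\eta .
\]
Choose $R=\min\{R_0,1/(4C_1)\}$ and $M_0=R/(2C_1)$. Then $C_1(R+\varepsilon)\le\frac12$. Comparing with $\Gamma_{0,0}(0)=0$, we see that $\Gamma_{f,g}$ maps the closed ball of radius $R$ into itself. Taking $\eta=0$, we see that it is a contraction. So it has a unique fixed point $w$ in this ball. By the same inequality, the fixed points for two sets of data of size at most $M_0$ satisfy
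\begin{equation}\label{stability}
\norm{w-\widetilde w}\le2C_1\eta .
\end{equation}
In particular, $\norm{w}\le2C_1\varepsilon$.

Fix $k\in\{1,2\}$ and let $T_tv(x,z)=v(x+te_k,z)$. Translation commutes with \eqref{Ysigma}, and
\[
(T_tf_+)\circ\Phi[T_tw]=T_t\big(f_+\circ\Phi[w]\big).
\]
Hence $T_tw$ solves \eqref{lag} with data $(T_tf,T_tg)$, and is the fixed point for these data. By \eqref{stability},
\[
\norm{T_tw-w}\le2C_1\big(\norm{T_tf-f}_{1,\alpha}+\norm{T_tg-g}_{1,\alpha}\big)\le C|t|\,\varepsilon .
\]
The quotients $(T_tw-w)/t$ are thus bounded by $C\varepsilon$ in $C^{1,\alpha}$, and they converge uniformly to $\partial_kw$ as $t\to0$. The Arzel\`a-Ascoli theorem gives $\partial_kw\in C^{1,\alpha}$ with the same bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Existence}
Let $\varepsilon\le M_0$, let $w$ be the fixed point of Proposition \ref{fixed}, and define $(B,p)$ by \eqref{Bp}. By Proposition \ref{equivalence} this pair solves \eqref{bvp}. Moreover $B_3\ge\frac12$, and \eqref{comp1} gives $\norm{B-e_3}_{1,\alpha}+\norm{p}_{1,\alpha}\le C\varepsilon$.

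\subsubsection*{Regularity}
Differentiating \eqref{Ysigma} in $x$ and using \eqref{tangential}, we get $\norm{D'Y}_{1,\alpha}\le C\varepsilon$. Since $|D'Y|\le\frac12$, the matrix $(I+D'Y)^{-1}$ is bounded in $C^{1,\alpha}$. As $\Phi$ preserves horizontal planes,
\[
D'B=\big(D'u\,(I+D'Y)^{-1}\big)\circ\Phi^{-1},\qquad D'p=\big(D'P\,(I+D'Y)^{-1}\big)\circ\Phi^{-1}.
\]
Hence $\norm{D'B}_{1,\alpha}+\norm{\nabla'p}_{1,\alpha}\le C\varepsilon$, by \eqref{comp1} and \eqref{tangential}. The equations \eqref{bvp}, which imply $B\cdot\nabla p=0$, express the vertical derivatives through the horizontal ones:
\begin{gather*}
\partial_zB_3=-\dive'B',\qquad B_3\,\partial_zp=-B'\cdot\nabla'p,\\
B_3\,\partial_zB_k=\partial_kp+B\cdot\partial_kB-B'\cdot\nabla'B_k,\qquad k=1,2 .
\end{gather*}
Therefore $\norm{\partial_zB}_{1,\alpha}+\norm{\partial_zp}_{1,\alpha}\le C\varepsilon$. This proves that $B,p\in C^{2,\alpha}(\Omega)$ and that \eqref{mainbound} holds for some $C_0\ge1$.

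\subsubsection*{Uniqueness}
Let $(\widetilde B,\widetilde p)$ solve \eqref{bvp} with the same data and with $\norm{\widetilde B-e_3}_{1,\alpha}\le\rho$. The first equation gives $\norm{\nabla\widetilde p}_\alpha\le C\rho$. We normalize $\widetilde p$ to have zero mean on $\partial\Omega_-$.

For small $\rho$, Lemma \ref{lines} provides the field line map $\widetilde\Phi$ of $\widetilde B$, and Lemma \ref{composition} applies to it. Put
\[
\widetilde u=(\widetilde B-e_3)\circ\widetilde\Phi,\qquad \widetilde P=\widetilde p\circ\widetilde\Phi .
\]
Since $\widetilde B\cdot\nabla\widetilde p=0$, the function $\widetilde P$ is independent of $z$ and equals $\widetilde p(\cdot,0)$. Thus $\widetilde w=(\widetilde u,\widetilde P)\in\X$, and $\norm{\widetilde w}\le C\rho$ by \eqref{comp1}. We fix $\rho$ so small that $C\rho\le R$.

Integrating the ODE of Lemma \ref{lines} shows that $\widetilde\Phi=\Phi[\widetilde w]$, so $\widetilde w$ represents $(\widetilde B,\widetilde p)$ in the sense of \eqref{Bp}. By Proposition \ref{equivalence}, $\widetilde w$ is a fixed point of $\Gamma_{f,g}$. Hence $\widetilde w=w$, and so $(\widetilde B,\widetilde p)=(B,p)$.

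Taking $M=\min\{M_0,\rho/C_0\}$ completes the proof. \qed

\end{document}
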